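# Spectral analogues of Erdős–Gallai's theorems for linear forests in graphs of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1959, Erdős and Gallai bounded the size of a graph with no long path, and of a graph with no large matching. In 2019, Chen, Liu and Zhang obtained the spectral analogue for an arbitrary linear forest $F$, in graphs of sufficiently large order. We remove the restriction on the order. For every $F$ and every $n$, we determine the maximum spectral radius of an $F$-free graph on $n$ vertices, together with all extremal graphs. The main tool is a structural lemma that finds $F$ from the degree sum of a single neighbourhood and one dense subgraph.

## 1 Introduction

We look for the sharp spectral condition under which a graph contains vertex-disjoint paths of prescribed orders. A *linear forest* is a graph whose components are paths, and $P_k$ is the path on $k$ vertices. A graph is *$F$-free* if it has no subgraph isomorphic to $F$. We write $\rho(G)$ for the spectral radius of $G$ and $\vee$ for the join. Let $S^0_{n,a}=K_a\vee\overline{K}_{n-a}$. Let $S^1_{n,a}$ and $T_{n,a}$ be obtained from it by adding, respectively, one edge and a maximum matching inside the independent set.

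Erdős and Gallai [8] studied the number of edges in graphs without a given path or matching. The spectral problem for matchings was solved for every order by Feng, Yu and Zhang [9]. For paths, Nikiforov proved the following.

**Theorem 1.1** (Nikiforov [19]). *Let $a\ge1$, $c\in\{0,1\}$ and $n\ge 2^{4a}$. If $G$ has $n$ vertices and $\rho(G)\ge\rho(S^c_{n,a})$, then $G$ contains $P_{2a+2+c}$ unless $G=S^c_{n,a}$.*

This was later extended to all linear forests.

**Theorem 1.2** (Chen, Liu and Zhang [3]). *Let $F$ be a union of at least two disjoint paths $P_{k_i}$ with $k_i\ge2$, let $a=\sum\lfloor k_i/2\rfloor-1$, and let $n$ be sufficiently large. The unique $F$-free graph of order $n$ with maximum spectral radius is $S^0_{n,a}$ if some $k_i$ is even, $T_{n,a}$ if every $k_i$ equals $3$, and $S^1_{n,a}$ otherwise.*

When $n$ is comparable to the order of $F$, a complete graph competes with these graphs. This leaves the following Brualdi–Solheid–Turán-type problem.

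**Problem 1.** For every linear forest $F$ and every $n$, determine $\max\rho(G)$ over all $F$-free graphs $G$ on $n$ vertices, and find the extremal graphs.

Order restrictions have recently been removed or weakened for a single path by Ai, Lei, Ning and Shi [1], and for Hamiltonicity by Liu, Ning and Wang [18] and by Hu [12]. The method of [1] is the Kelmans operation, which does not preserve $F$-freeness. For example, a triangle with a pendant edge at each vertex is $2P_3$-free, but one such operation creates $2P_3$.

The difficulty lies in the odd components, as it does for the number of edges. Lidický, Liu and Palmer [17] solved the edge problem for large $n$. Yuan and Zhang [20] conjectured a formula for every $n$ and proved it when at most one component is odd. Dong, Ning, Yuan and Zhang [5] proved it for two paths. We neither use nor prove that formula.

In this paper we solve Problem 1 completely. Our proof resembles the scheme that Li and Ning [16] used for Hamilton paths in bipartite graphs, and follows it in trading the spectral hypothesis for an edge count. They then pass to a closure in which a large complete bipartite subgraph appears, and thread the remaining vertices of small degree onto short paths. They also add a dominating vertex to turn paths into cycles. The new step here is to choose a short path whose deletion preserves the edge count in the required form, so that the odd components of $F$ can be removed one at a time.

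The main theorems are stated in Section 2. Section 3 converts the spectral hypothesis into edge counts, and Section 4 contains the structural lemmas. The main theorems are proved in Section 5, and Section 6 lists two further problems.

## 2 Main theorems

### 2.1 Notation

Isolated vertices of $F$ play no role when $n\ge|V(F)|$, and the cases $F=P_2,P_3$ are trivial. So throughout, $F=\bigcup P_{k_i}$ with all $k_i\ge2$ and
$$h=\sum\lfloor k_i/2\rfloor\ge2 .$$
Let $m$ be the number of odd $k_i$, and put
$$f=|V(F)|=2h+m,\qquad a=h-1,\qquad b=h+m,$$
$$\omega=\frac{b(b-1)}a=a+2m+1+\frac{m(m+1)}a,\qquad n_F=f-1+\omega .$$
Let $c=1$ if all $k_i$ are odd, and $c=0$ otherwise. We call $F$ *ordinary* if $F\ne hP_3$. In that case $m\le a$.

If $F$ is ordinary and $K_a\vee G_0$ has at least $f$ vertices, then
$$K_a\vee G_0\text{ is $F$-free if and only if } e(G_0)\le c. \tag{1}$$
Indeed, a copy of $P_k$ using $j$ edges of $G_0$ needs at least $(k-j-1)/2$ vertices of $K_a$. Conversely, one edge of $G_0$ saves a vertex of $K_a$ in an even component, and two edges save one in an odd component of order at least $5$. Clearly $T_{n,a}$ is $hP_3$-free.

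We identify a path with its vertex set when convenient, and write $x_+=\max\{x,0\}$. The *$d$-core* of a graph is the largest vertex set inducing minimum degree at least $d$. It may be empty.

### 2.2 Main results

For ordinary forests, we prove

**Theorem 2.1.** *Let $F$ be ordinary and let $G$ be a graph on $n\ge f$ vertices. If*
$$\rho(G)\ge\max\{f-2,\ \rho(S^c_{n,a})\},$$
*then $G$ contains $F$, unless $G=S^c_{n,a}$, or $\rho(G)=f-2$ and $K_{f-1}$ is a component of $G$.*

For the remaining forests, we prove

**Theorem 2.2.** *Let $F=hP_3$ and let $G$ be a graph on $n\ge f$ vertices. If*
$$\rho(G)\ge\max\{f-2,\ \rho(T_{n,a})\},$$
*then $G$ contains $F$, unless $G=T_{n,a}$, or $\rho(G)=f-2$ and $K_{f-1}$ is a component of $G$.*

The graph $K_{f-1}\cup G'$ is $F$-free exactly when $G'$ does not contain the shortest component of $F$. So both bounds are attained, and the theorems list all extremal graphs. For ordinary forests the transition is located as follows.

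**Theorem 2.3.** *Let $F$ be ordinary. If $f\le n<n_F$, the maximum in Problem 1 is $f-2$. If $n>n_F$, and in particular if $n\ge 7f/3$, the only extremal graph is $S^c_{n,a}$.*

**Remark 1.** These theorems extend Theorems 1.1 and 1.2 to every order. For a matching, $n_F=3a+2$ is the threshold found in [9].

## 3 Spectral inequalities

For a graph $G$ on $n$ vertices, a set $X\subseteq V(G)$ and a vertex $u$, define
$$\sigma_a(X)=e(X)-a|X|+\binom{a+1}2,\qquad \Phi_a(G,u)=\sum_{v\in N(u)}\bigl(d(v)-a+1\bigr)-a(n-a).$$
We drop the subscript when it equals $a$, and write $\sigma(G)$ for $\sigma(V(G))$. Thus $\sigma(X)$ is the excess of $e(X)$ over $e(S^0_{|X|,a})$. For $|X|\ge a$ and $n\ge a$ we have
$$\sigma(X)\le\binom{|X|-a}2,\qquad \Phi(G,u)\le(d(u)-a)(n-a), \tag{2}$$
and the first bound is an equality for cliques.

Put $\sigma^*=\sigma^*(G)=\max\{\sigma(X):|X|\ge a\}$. If $\sigma^*>0$, a smallest set attaining it induces minimum degree at least $h$, and so lies in the $h$-core.

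The first lemma is the row-sum method of Ellingham and Zha [7], which Gao and Hou [10] applied to long cycles.

**Lemma 1.** *Let $G$ be connected of order $n\ge a+2$, and let $\varphi(x)=x^2-(a-1)x-a(n-a)$. Then $\varphi(\rho(G))$ is an average, with positive weights, of the numbers $\Phi(G,u)$. Moreover,*
$$\varphi(f-2)=a(n_F-n),\qquad \varphi(\rho(S^0_{n,a}))=0,\qquad \varphi(\rho(S^1_{n,a}))=\frac{2a}{\rho(S^1_{n,a})-1}.$$

*Proof.* Let $A$ be the adjacency matrix and $\mathbf x$ its Perron vector. The row of $\varphi(A)$ indexed by $u$ has sum $\Phi(G,u)$, and $\mathbf x^T\varphi(A)\mathbf 1=\varphi(\rho(G))\,\mathbf x^T\mathbf 1$. The first identity follows from $f-1=a+b$. The other two follow from the eigenvalue equations of $S^c_{n,a}$, which reduce to
$$\rho=a-1+\frac{a(n-a-2)}{\rho}+\frac{2a}{\rho-c}.\qquad\square$$

Spectral bounds under hereditary edge conditions go back to Guiduli [11]. We need an exact one.

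**Lemma 2.** *If $G$ has $n\ge a+3$ vertices and $\sigma^*\le c$, then $\rho(G)\le\rho(S^c_{n,a})$, with equality only if $G=S^c_{n,a}$.*

*Proof.* Let $\mathbf x$ be a nonnegative unit eigenvector for $\rho(G)$, and order the vertices by decreasing entries. Let $V_i$ be the set of the first $i$ vertices, with indicator vector $\mathbf 1_i$. Then $\mathbf x=\sum\gamma_i\mathbf 1_i$ with all $\gamma_i\ge0$. Place $S=S^c_{n,a}$ on $V(G)$ so that the vertices of $V_a$ are dominating and $V_{a+1+c}$ is a clique.

We claim that $\mathbf 1_i^TA(G)\mathbf 1_j\le\mathbf 1_i^TA(S)\mathbf 1_j$ for $i\le j$. This is clear for $i\le a$. For $i>a$,
$$\mathbf 1_i^TA(G)\mathbf 1_j\le e_G(V_i)+e_G(V_j)\le e_S(V_i)+e_S(V_j)=\mathbf 1_i^TA(S)\mathbf 1_j .$$
Hence $\rho(G)\le \mathbf x^TA(S)\mathbf x\le\rho(S)$.

In the case of equality, $\mathbf x$ is the Perron vector of $S$, so $\gamma_a,\gamma_n>0$. The claim is then tight for $(i,j)=(a,n)$. Thus $G$ consists of $S^0_{n,a}$ and at most $c$ further edges, and $G=S^c_{n,a}$. $\square$

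## 4 Structural lemmas

We use four known theorems.

**Theorem 4.1** (Erdős and Gallai [8]). *Let $G$ have $n$ vertices and let $k\ge3$.*

*(1) If $G$ is $P_{k+1}$-free, then $e(G)\le(k-1)n/2$, with equality only if every component is $K_k$.*

*(2) If $e(G)>(k-1)(n-1)/2$, then $G$ has a cycle of length at least $k$.*

**Theorem 4.2** (Dirac [4]; Kopylov [15]). *Let $G$ be $2$-connected of order $n$.*

*(1) $G$ has a cycle of length at least $\min\{n,2\delta(G)\}$.*

*(2) If $P$ is a path whose ends have $d_1$ and $d_2$ neighbours on $P$, then $G$ has a cycle of length at least $\min\{|P|,d_1+d_2\}$.*

**Theorem 4.3** (Kopylov [15]; Balister, Győri, Lehel and Schelp [2]). *Let $n\ge2a+3\ge5$. Every connected $P_{2a+3}$-free graph of order $n$ and maximum size is $S^1_{n,a}$ or $K_1\vee(K_{2a}\cup\overline K_{n-2a-1})$.*

**Theorem 4.4** (Jackson [13]). *Let a bipartite graph have parts $A,B$ with $2\le|A|\le d$ and $|B|\le2d-2$. If every vertex of $A$ has degree at least $d$, then some cycle contains $A$.*

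The closure step is Kopylov's argument [15]. We include a proof because we need its structural form.

**Lemma 3.** *Let $G$ be connected and $P_f$-free, of order $n\ge f\ge4$. For some $s$ with $1\le s\le\lfloor f/2\rfloor-1$, the $(s+1)$-core of $G$ has at most $f-1-s$ vertices.*

*Proof.* We may add edges until $G$ is maximal $P_f$-free. Let $G^+$ be obtained by adding a dominating vertex $z$. Then $G^+$ is $2$-connected and has no cycle longer than $f$. Any two nonadjacent vertices are joined in $G^+$ by a path on more than $f$ vertices.

Let $A$ and $B$ be the $d_1$-core and the $d_2$-core of $G$, where $d_1+d_2\ge f-1$. We claim that any distinct $x\in A$ and $y\in B$ are adjacent. Otherwise take a longest path $P$ of $G^+$ joining such a nonadjacent pair. Every neighbour of $x$ in $A\cup\{z\}$ lies on $P$, since otherwise we get a longer such path or a cycle longer than $f$. The same holds for $y$ and $B\cup\{z\}$. Theorem 4.2(2) now gives a cycle longer than $f$, a contradiction.

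Thus the $\lfloor f/2\rfloor$-core $C$ is a clique. If it is empty, take $s=\lfloor f/2\rfloor-1$. Otherwise $\lfloor f/2\rfloor+1\le|C|\le f-2$, and we take $s=f-1-|C|$. By the claim with $d_1=|C|-1$, each vertex of the $(s+1)$-core is adjacent to all other vertices of $C$. It therefore belongs to $C$. $\square$

The next three lemmas bound the $h$-core. They are close to the minimum degree theorems for disjoint paths of Johansson [14] and of Egawa and Ota [6].

**Lemma 4.** *Let $P$ be a path of $G$, and let $Z$ be a set of vertices outside $P$, each with at least $h$ neighbours on $P$. If $|P|+|Z|\ge f$, then $G$ contains $F$.*

*Proof.* Insert vertices of $Z$ into $P$ as long as possible. We may then assume that no vertex of $Z$ is adjacent to the last vertex of $P=x_1x_2\cdots$, or to two consecutive vertices. Under this assumption we use induction on the number of components, allowing any $h\ge0$.

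We may assume that $F$ and $Z$ are nonempty, so $|P|\ge2h$. Let $P_k$ be a component of $F$. If some $z\in Z$ is adjacent to $x_1$ or $x_{k-1}$, place $P_k$ on $z,x_1,\dots,x_{k-1}$. Otherwise $|P|\ge2h+1\ge k$, and we place it on $x_1,\dots,x_k$. In both cases each remaining vertex of $Z$ loses at most $\lfloor k/2\rfloor$ neighbours on $P$, and induction applies. $\square$

**Lemma 5.** *Let $P,R$ be disjoint paths with $|R|=\ell\ge2$, and suppose that each end of $R$ has at least $g\ge2$ neighbours on $P$. If $P$ is a longest path, then $|P|\ge3(g+\ell)-4$. If $P$ is a longest path from its first vertex, then $|P|+\ell\ge3(g+\ell)-4$.*

*Proof.* Choose $g$ neighbours on $P$ for each end of $R$, and suppose that $\kappa$ vertices are chosen twice. The $2g-\kappa$ chosen vertices cut $P$ into $2g-\kappa+1$ gaps.

If $P$ is a longest path, every gap is nonempty. The two outer gaps have at least $\ell$ vertices, and so does every gap between neighbours of different ends of $R$. There are at least $\kappa'+1$ such gaps, where $\kappa'=\max\{\kappa,2\}\le g$. Hence
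$$|P|\ge4g-2\kappa'+1+(\ell-1)(\kappa'+1)=3(g+\ell)-4+(g-\kappa')+(\ell-2)(\kappa'-2).$$
Under the second hypothesis, only the bound on the first gap is lost. $\square$

**Lemma 6.** *Let $F$ be ordinary, and let $G$ be connected and $F$-free with $\sigma^*>c$.*

*(1) If $F=2P_{h+1}$, then $G-x$ contains $P_{h+1}$ for every vertex $x$.*

*(2) Let $P$ be a longest path, and let $Z$ be a set of vertices outside $P$, each with at least $h$ neighbours in $Z\cup P$. Then $|P|+|Z|<f$. In particular, the $h$-core has fewer than $f$ vertices.*

*Proof.* (1) Here $h\ge4$ and $c=1$. If $G-x$ is $P_{h+1}$-free, Theorem 4.1 gives $e(X)\le(h+1)(|X|-1)/2$ whenever $|X|\ge h+1$. This implies $\sigma^*\le1$, a contradiction.

(2) By Lemma 4, it suffices to show that $Z$ is independent. Otherwise let $R$ be a longest path in $G[Z]$, with $\ell\ge2$ vertices. Each of its ends has at least $h-\ell+1$ neighbours on $P$. If $\ell<h$, Lemma 5 gives $|P|\ge3h-1\ge f$, which is impossible. So $\ell\ge h$.

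An end of $R$ either has a neighbour on $P$, or lies on a cycle in $G[R]$ of length more than $h$. As $G$ is connected, in both cases some path on $h$ vertices outside $P$ ends at a neighbour of $P$. Hence $|P|\ge2h+1$, and so $m\ge2$. We obtain $F$ in $P\cup R$ if some components of $F$ have total order between $m-1$ and $\ell$.

Take the odd components in increasing order until their total order $N$ is at least $m-1$. Suppose that $j$ are taken and that the last is $P_{2\tau+1}$.

If $j\ge2$, then $N\le m-1+2\tau$ and $3(j-1)\le m-2$. At least $m-j+1\ge4$ odd components have order at least $2\tau+1$. Therefore
$$h\ge\max\{m+1,\ m+4(\tau-1)\}\ge N .$$
If $j=1$, then $N\le f/m$, so $N\le h$ unless $F=2P_{h+1}$.

The remaining case is $F=2P_{h+1}$ with $\ell=h$ and $|P|=2h+1$. On $P$, an end of $R$ can be adjacent only to the middle vertex $x$. It is therefore adjacent to $x$ and to the rest of $R$, so $R$ spans a cycle. Since $G-P$ is $P_{h+1}$-free, $R$ is a component of $G-x$. As $R\cup\{x\}$ spans $P_{h+1}$, the graph $G-x$ is $P_{h+1}$-free, contrary to (1). $\square$

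Now fix a vertex $u$, and write $\Phi_a(X)=\Phi_a(G[X],u)$ for $u\in X$. Set $\nu(v)=2$ for $v\in N[u]$ and $\nu(v)=1$ otherwise. Give the edge $vv'$ the *weight* $\nu(v)+\nu(v')-2$, which is at most $\nu(v)$. If $\mathrm{wt}(X)$ is the total weight of $G[X]$ and $\nu(X)=\sum_{v\in X}\nu(v)$, then
$$\Phi_a(X)=\mathrm{wt}(X)-a\nu(X)+a(a+1)=\sigma_a(X)+\sigma_a(X\cap N[u])-e(X\setminus N[u]). \tag{3}$$

**Lemma 7.** *Let $u,v$ be distinct vertices of $X$.*

*(1) If $v$ has at most $a$ neighbours in $X$, then $\Phi_a(X-v)\ge\Phi_a(X)$.*

*(2) If $|X|>a$, then $\Phi_{a-1}(X-v)\ge\Phi_a(X)$ and $\sigma_{a-1}(X-v)\ge\sigma_a(X)$. The second inequality holds for every set $X$ and every $v\in X$.*

*(3) If $|X\cap N[u]|\ge a$, then $\Phi_{a-1}(X)\ge\Phi_a(X)+|X|-a$.*

*Proof.* Let $\beta$ be the weight of the edges of $G[X]$ at $v$. By (3), the three increments of $\Phi$ are
$$a\nu(v)-\beta,\qquad \nu(X-v)-\beta+a(\nu(v)-2),\qquad \nu(X)-2a .$$
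Parts (1) and (3) follow. For (2), note that $\beta\le\nu(X-v)$ always, and $\beta\le\nu(X-v)-(|X|-1)$ if $\nu(v)=1$. The increment of $\sigma$ is the number of non-neighbours of $v$ in $X-v$. $\square$

Let $v_1,\dots,v_J$ be distinct vertices of $G-u$, and put $W_j=\{v_1,\dots,v_j\}$. Let $\Gamma_j$ be the spanning subgraph of $G-u$ formed by the edges meeting $W_j$. For a given $t$, a *$j$-path* is a copy of $P_{2t+1}$ in $\Gamma_j$ with at least $t+1$ vertices in $W_j$.

**Lemma 8.** *Let $1\le t<a$, and suppose that each $v_j$ has at most $a$ neighbours outside $W_j$. Suppose also that $V(G)\setminus W_J$ has at least $a+2t$ vertices, at least $a$ of which lie in $N[u]$. If there is a $J$-path, then there is a $J$-path $Q$ with $\Phi_{a-t}(G-Q,u)\ge\Phi_a(G,u)$.*

*Proof.* Let $j$ be least such that a $j$-path exists. Then every $j$-path contains $v_j$. Choose a $j$-path $Q=x_1\cdots x_{2t+1}$ with as many vertices in $W_j$ as possible, say $t+1+i$.

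Put $T=Q\setminus W_j$. Mark the vertices of $T$, or mark $v_j$ if $T$ is empty. Subject to the previous choices, minimize the number $\alpha$ of vertices preceding the first marked one. We have $\alpha\le i+1$. Indeed, if $T\neq\emptyset$, then at least $t-i-1$ vertices of $W_j$ separate those of $T$, which leaves at most $2i+2$ for the two ends. If $T=\emptyset$, then $\alpha\le t=i$.

Let $v\in W_j\setminus Q$. Then $v$ is adjacent neither to $x_{2t+1}$ nor to two consecutive vertices of $x_{\alpha+1}\cdots x_{2t+1}$. Otherwise we could insert $v$ and delete $x_1$, which would lower $\alpha$, raise $i$, or produce a $(j-1)$-path. So $v$ has at most $t+\lfloor(\alpha+1)/2\rfloor$ neighbours on $Q$.

This is at most $t+i$ unless $i=0$ and $\alpha=1$. In that case the reversed path is also optimal, so $v$ is not adjacent to $x_1$, and the bound $t+i$ holds again.

Moreover, at most $t$ vertices of $W_j\setminus Q$ have more than $t$ neighbours on $Q$. Otherwise let $A$ consist of $t+1$ of them, and let $B$ consist of $Q$ and a new vertex joined to all of $A$. Theorem 4.4 with $d=t+2$ gives a cycle through $A$. Deleting a suitable vertex of $B$ from it leaves a $(j-1)$-path, a contradiction.

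Let $L=V(G)\setminus W_j$. Applying Lemma 7(3) $i$ times, and then Lemma 7(2) $t-i$ times, gives
$$\Phi_{a-t}(L\setminus T)\ge\Phi_a(L)+2ti .$$
Now restore $v_j,\dots,v_1$ in this order to $L$, and those not on $Q$ to $L\setminus T$. Restoring a vertex of $Q$ does not increase $\Phi_a$. For any other vertex $v$, with $d_Q(v)$ neighbours on $Q$, the increment of $\Phi_a$ exceeds that of $\Phi_{a-t}$ by at most $\nu(v)(d_Q(v)-t)$. These differences sum to at most $2ti$, which proves the lemma. $\square$

We can now prove the main structural result.

**Lemma 9.** *Let $F$ be ordinary. Let $G$ be a graph on $n$ vertices with $\sigma^*>c$, and let $u$ be a vertex such that $G-N[u]$ has at most two edges. If*
$$\Phi(G,u)>a(n_F-n)_+, \tag{4}$$
*then $G$ contains $F$.*

*Proof.* We use induction on $m$, and suppose that $G$ is $F$-free. A component not containing $u$ misses the $h$-core, and deleting one of its vertices raises $\Phi$ by $a$. So we may assume that $G$ is connected. Also $n\ge f$, since otherwise
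$$\Phi(G,u)\le(f-2)b-a(n-a)=a(n_F-n).$$
Put $w=n-f+1$ and $w^*=\max\{w,\omega\}$. Then (4) reads $\Phi(G,u)>a(w^*-w)$.

Repeatedly delete a vertex other than $u$ whose current degree is at most $a$. Let $W=\{v_1,v_2,\dots\}$ be the deleted vertices, in order, and let $H$ be the remaining set. It contains the nonempty $h$-core. Lemma 7(1) gives $\Phi(H)>0$, so by (2) the vertex $u$ has at least $h$ neighbours in $H$. Thus $H$ is the $h$-core. By Lemma 6,
$$y:=f-|H|\ge1,\qquad |W|=w+y-1 .$$
By (3),
$$\Phi(G,u)\le\sigma(G)+\sigma^*,\qquad \Phi(H)\le\sigma(H)+\sigma^*\le2\sigma^*. \tag{5}$$

Take $s$ from Lemma 3. Any set $X$ with $|X|\ge f-1-s$ can be reduced to $f-1-s$ vertices by deleting vertices of degree at most $s$. Hence $\sigma(X)\le\binom{b-s}2+(s-a)(|X|-f+1+s)$. As $\sigma^*$ is attained inside $H$,
$$\sigma^*\le\binom{b-s}2+(s-a)_+\,(s+1-y)_+ . \tag{6}$$
If $s\le a$, then $H$ lies in the $(s+1)$-core, and
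$$(a-s)(\omega-w)<\Phi(G,u)\le2\binom{b-s}2-(a-s)(w+s).$$
Using $a\omega=b(b-1)$ and dividing by $s$, we obtain
$$y\ge s+1\quad\text{and}\quad 2(a-s)<\frac{m(m+1)}a\qquad\text{if } s\le a. \tag{7}$$
In particular, $a-s\le m/2$.

**Claim 1.** *$G$ contains $P_{2h+1}$, and $m\ge2$.*

If $m=0$, then $s\le a$ and (7) is impossible. So $m\ge1$, and it suffices to find the path.

Suppose that $G$ is $P_{2h+1}$-free. Condition (4) remains true if $m$ is lowered to $1$, so we may apply (6) and (7) with $m=1$. They give $s=a$ and $\sigma^*\le1$. Hence $c=0$ and $\Phi(G,u)\le2$. By (4), $w>\omega-2/a\ge a+3$.

Let $G_0$ arise from $G$ by deleting the edges of $G-N[u]$. By (3), $\sigma(G_0)+\sigma(N[u])\ge1$. So either $\sigma(G_0)=1$, or $\sigma(G_0)=0$ and $\sigma(N[u])=1$. In the second case some vertex outside $N[u]$ has degree less than $a$ in $G_0$, and we delete it.

In both cases we get a subgraph $G_1$ with $\sigma(G_1)=1$, on $n'\ge n-1\ge\max\{f,3a+5\}$ vertices. It has no isolated vertex because $\sigma^*=1$, so it is connected. The two graphs in Theorem 4.3 coincide for $a=1$. For $a\ge2$, the second has
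$$\sigma=\binom{a+1}2-(a-1)(n'-2a-1)<1 .$$
Hence $G_1=S^1_{n',a}$, which contains $F$ by (1). This proves Claim 1.

For $s>a$, we have $s\le a+m/2$, and (6) gives $\sigma^*\le\binom{b-s}2+(s-a)s$. This bound is convex in $s$. Evaluating it at $a$ and at $a+m/2$ gives
$$2\sigma^*\le m(b-1)\qquad\text{if } s>a. \tag{8}$$

Let $P_k$, with $k=2t+1$, be a smallest odd component of $F$. Then $mt\le h$. The forest $F'=F-P_k$ is ordinary, with parameters $a'=a-t\ge m-1$ and $c'=c$. Call a copy $Q$ of $P_k$ in $G-u$ *removable* if
$$|Q\cap H|\le t\qquad\text{and}\qquad\Phi_{a'}(G-Q,u)\ge\Phi_a(G,u).$$

**Claim 2.** *There is no removable path.*

Suppose that $Q$ is removable. Take $X\subseteq H$ with $\sigma_a(X)=\sigma^*$ and $|X|\ge a+2$, and delete $t$ of its vertices, including those on $Q$. By Lemma 7(2), the remaining set has $\sigma_{a'}>c$. The number $w$ is the same for $(G-Q,F')$ as for $(G,F)$, and
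$$\omega'-\omega\le-t-2+\frac{t\,m(m-1)}{aa'}<0 .$$
So (4) holds for $(G-Q,F')$. By induction $G-Q$ contains $F'$, a contradiction. This proves Claim 2.

For $v\in W$, let $d^+(v)\le a$ be its degree when it is deleted. Let $\mathrm{val}(v)$ be the weight of these $d^+(v)$ edges, minus $a(\nu(v)-1)$. Thus $\mathrm{val}(v)\le d^+(v)$ always, and $\mathrm{val}(v)\le2d^+(v)-a$ if $v\in N(u)$. By (3),
$$\Phi(H)-\Phi(G,u)=\sum_{v\in W}(a-\mathrm{val}(v)),$$
and every term is nonnegative. Therefore
$$\sum_{v\in W_{w+i}}\mathrm{val}(v)>a(w^*+i)-\Phi(H)\qquad(0\le i\le y-1). \tag{9}$$

**Claim 3.** *Let $t\ge2$ and $m\in\{2,3\}$. Then $y\ge h/2$, unless $m=3$, $t=2$ and $\Phi(H)=1$.*

Suppose that $y\le(h-1)/2$. By (7), $s=h$, so $\sigma^*\le\binom m2+h+1-y$. Let $\Gamma$ consist of all edges of $G$ meeting $W$. By (9),
$$e(\Gamma)>h^2+(2m-4)h-1+(h+1)y+a(w^*-\omega).$$
Since $\omega\le h+3m$, we also have $n-1\le3h+4m-2+(w^*-\omega)$. Using $y\le(h-1)/2$, we get
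$$e(\Gamma)-\left(y-\tfrac12\right)(n-1)>4m-\tfrac72>0 .$$

If $y\ge2$, then $\Gamma$ has a cycle of length at least $2y$ by Theorem 4.1, and this cycle has at least $y$ vertices in $W$. As $G$ is connected, $\Gamma$ contains a path $L$ that starts in $W$, ends at some $x\in H$, and has exactly $y$ vertices in $W$. Such a path clearly exists for $y=1$ too.

Put $j=|L\cap H|\le y$ and $d=h-j+1$. Then $d\ge(h+3)/2$, so $d\ge m+2$. The graph $H^-=G[H\setminus(L-x)]$ has minimum degree at least $d$ and at most $2d+m-1$ vertices.

Suppose that $H^-$ is $2$-connected. By Theorem 4.2(1), a longest path $P'$ from $x$ in $H^-$ misses a set $Z$ of at most $m-1\le2$ vertices. If $Z$ spans an edge, Lemma 5 gives $|H^-|\ge3d-1$, which is false. So each vertex of $Z$ has at least $h$ neighbours on the path $L\cup P'$. As $|L\cup P'|+|Z|=f$, Lemma 4 gives $F$.

Hence $H^-$ is not $2$-connected. So $H$ consists of $j$ vertices and two sets $A_1,A_2$ with no edges between them, where $|A_i|\ge d$ and $|A_1|+|A_2|\le2d+m-2$. If $X\subseteq H$, $|X|\ge a$ and $|X\cap A_i|=x_i$, then
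$$\sigma(X)\le\binom{(x_1+x_2+2-d)_+}2-x_1x_2 .$$
The right side is convex in each $x_i$. It is at most $\binom m2-d(d-3)/2$ at $(|A_1|,|A_2|)$, and at most $\binom m2$ at the other corners of the range. By (5),
$$0<\Phi(H)\le m(m-1)-\frac{d(d-3)}2 .$$
This forces $m=3$, $d=5$ and $\Phi(H)=1$. Then $h\le7$ and $t=2$, which proves Claim 3.

We now contradict Claim 2 in each of three cases.

**Case 1: $t=1$.** Here $a\ge m\ge2$. By Lemma 8 and Claim 2, there is no $|W|$-path. So every edge inside $W$ is a component of $G-u$, and every vertex of $H-u$ has at most one neighbour in $W$. A vertex on no edge inside $W$ has value at most twice its number of neighbours in $H-u$. The two ends of such an edge have total value at most $(6-2a)_+$. Thus
$$\sum_{v\in W}\mathrm{val}(v)\le2(|H|-1)+(6-2a)_+\,e(W). \tag{10}$$

By (9), the sum exceeds $a(\omega+y-1)-2\sigma^*$. If $s>a$, then by (8) this quantity is at least
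$$(a+1)(a+m)\ge2(2a+m)\ge2(|H|-1).$$
If $s\le a$, then $2s\ge a$, and by (6) and (7) it is at least
$$s(2b-1-s)+as\ge3a+2m\ge2(f-2-s)\ge2(|H|-1).$$

So $a=2$ and $e(W)\ge1$. In particular $F\subseteq P_5\cup P_3$ and $|H|\le7$. Two edges inside $W$ would form $P_5$ with $u$, while $H-u$ contains $P_3$. Hence $e(W)=1$. This edge forms $P_3$ with $u$, so $H-u$ is $P_5$-free.

A $P_5$-free graph on $r\le6$ vertices has at most $r+2$ edges, and therefore $\sigma^*\le3$. By (9), the sum in (10) exceeds $20-6=14$. But the right side of (10) is at most $14$, a contradiction.

**Case 2: $t\ge2$ and $m\ge3$.** We first show that for some $i$ with $0\le i\le\min\{y-1,b-2t\}$,
$$(a-1-t)\omega+\frac{a-1}a\bigl(ai-\Phi(H)\bigr)\ge t(f-2)-1. \tag{11}$$

Let $m\ge4$, and take $i=0$. We have $\Phi(H)\le m(b-1)$. For $s>a$ this follows from (8). For $s\le a$ it follows from
$$2\sigma^*\le\tfrac{3m}2\left(\tfrac{3m}2+1\right)\le m(3m-1)$$
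and $b\ge3m$. Multiplying (11) by $a/(b-1)$, we see that it is enough to have
$$(h-2-t)h\ge2ta+\frac{tm^2}{a+m}.$$
Since $t\le h/4$, $h\ge8$, $tm\le h$ and $m\le a$, the left side is at least $h^2/2$ and the right side is at most $h^2/2$.

Let $m=3$. We can choose $i$ so that $ai-\Phi(H)\ge at-2(b-t)$, as follows. Note that the right side equals $-4$ when $t=2$.

- In the exceptional case of Claim 3, take $i=0$.
- If $s<a$, then (7) gives $a=5$, $s=4$, $t=2$ and $y\ge5$. By (6), $\Phi(H)\le20$. Take $i=4$.
- Otherwise $y\ge h/2\ge t+1$, and (6) gives $\sigma^*\le\max\{6,b+1-y\}\le b-t$. Take $i=t$.

After substituting this bound, the left side of (11) minus the right side is decreasing in $t$. At $t=h/3$ it equals
$$\frac13\Bigl(h^2-h-23-\frac{26}{h-1}\Bigr),$$
which is positive for $h\ge6$. This proves (11).

Put $J=w+i$, so that $n-J\ge a+2t$. For $v\in W\cap N(u)$ we have $d^+(v)-1\ge\frac{a-1}a(2d^+(v)-a)$. So (9) and (11) give
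$$e(\Gamma_J)\ge\frac{a-1}a\sum_{v\in W_J}\mathrm{val}(v)>t(f-2+w^*)-1\ge t(n-1)-1 .$$
By Theorem 4.1, $\Gamma_J$ contains $P_{k+1}$ or $K_k$. The vertices outside $W_J$ are independent in $\Gamma_J$, so either subgraph contains a $J$-path. Lemma 8 now gives a removable path, a contradiction.

**Case 3: $t\ge2$ and $m=2$.** Here $h\ge4$, $k\le h+1$ and $F\subseteq P_k\cup P_{f-k}$. By (6) and (7),
$$\sigma^*\le\max\{3,\ h+2-y\}. \tag{12}$$
By Claim 1, a longest path $P=x_1\cdots x_{2h+1}$ has $f-1$ vertices. So $G-P$ is $P_k$-free. By Lemma 6, every longest path contains $H$, and every vertex outside $P$ has at most $a$ neighbours on $P$.

If a path on $\ell$ vertices outside $P$ has an end adjacent to $x_i$, then
$$\ell<i<f-\ell,\qquad |i-k|\notin[1,\ell],\qquad |i-(f-k)|\notin[1,\ell]. \tag{13}$$
Otherwise, attaching this path to one side of $P$ at $x_i$ gives a longer path or $P_k\cup P_{f-k}$.

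Let $Z$ be the set of vertices outside $P$ with exactly $a$ neighbours on $P$. These neighbours are not consecutive and are not ends of $P$. So the $j$th neighbour of $z\in Z$ is $x_{2j+\varepsilon_j(z)}$, where
$$0\le\varepsilon_1(z)\le\dots\le\varepsilon_a(z)\le2 .$$
By (13), $\varepsilon_t(z)=1$. Also $z$ has no neighbour outside $P$. Otherwise (13) with $\ell=2$ would force every $\varepsilon_j(z)$ to be $1$, while forbidding the neighbour $x_{k-2}$.

We claim that the vertices outside $P\cup Z$ can be deleted with a loss of at most $a-1$ edges per vertex. Let $K$ be a component of the set still to be deleted. If $K$ is a single vertex, delete it. Otherwise let $R$ be a longest path in $K$, with $2\le\ell\le k-1\le h$ vertices. If an end of $R$ has current degree at most $a-1$, delete it. So assume that both ends have degree at least $a$.

If $\ell\le h-2$, each end has at least $h-\ell\ge2$ neighbours on $P$. Lemma 5 gives $2h+1\ge3h-4$, so $h\le5$ and $k=5$. But then (13) allows only the neighbour $x_5$, a contradiction.

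So $\ell\ge h-1$, and (13) allows only the neighbour $x_k$. Each end of $R$ has at least $h-2\ge\ell/2$ neighbours on $R$, so $R$ spans a cycle. Hence $K=R$, and $x_k$ is the only possible neighbour of $K$ on $P$. Deleting $K$ loses at most $\ell(\ell+1)/2$ edges, which is at most $(a-1)\ell$ unless $\ell=h=4$. In that case $F=2P_5$ and $K$ is a component of $G-x_5$. Then $G-x_5$ is $P_5$-free, contrary to Lemma 6(1). This proves the claim.

It follows that $\sigma(G)\le\sigma^*-(w-|Z|)$. With (4) and (5), this gives
$$|Z|>\omega-2\sigma^*=h+4+\frac6{h-1}-2\sigma^* .$$
By Claim 3 and (12), $2\sigma^*\le h+4$. So there is a vertex $z\in Z$.

The neighbours of $z$ cut $P$ into $h$ nonempty gaps with $h+2$ vertices in all. At least $h-2$ gaps are single vertices. Each of these can be exchanged with $z$, and so is not in $H$. Hence $y\ge h-1$ and $\sigma^*\le3$. Consequently $|Z|\ge\max\{5,h-1\}$.

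Each function $\varepsilon_j$ on $Z$ takes values in $\{0,1\}$ if $j<t$, and in $\{1,2\}$ if $j>t$. Thus different indices $j$ give different vertices of $P$.

At most one of these functions is nonconstant on each side of $t$. Otherwise, by monotonicity, there are $z,z'\in Z$ and $i<i'$ such that $z$ is adjacent to $x_i,x_{i'}$ and $z'$ is adjacent to $x_{i+1},x_{i'+1}$. Then
$$x_1\cdots x_i\,z\,x_{i'}\cdots x_{i+1}\,z'\,x_{i'+1}\cdots x_{2h+1}$$
is longer than $P$.

Since $a\ge t+1$, we can choose $t$ indices that never give the vertex $u$. Let $j,j'$ be two of them, including every chosen index whose function is nonconstant. Among five vectors with two binary coordinates, two are equal. Either a third agrees with these in some coordinate, or the other three are all equal. So there are distinct $z_0,z_1,z_2\in Z$ with
$$\varepsilon_j(z_0)=\varepsilon_j(z_1),\qquad \varepsilon_{j'}(z_1)=\varepsilon_{j'}(z_2).$$
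Extend them to distinct $z_0,\dots,z_t\in Z$. Join consecutive ones through common neighbours on $P$, using $j$, $j'$ and then the other chosen indices.

This gives a copy $Q$ of $P_k$ in $G-u$ with $|Q\cap H|\le t$. Apply Lemma 7(1) to $z_0,\dots,z_t$, and then Lemma 7(2) to the other vertices of $Q$. We find that $Q$ is removable, which is the final contradiction. $\square$

## 5 Proofs

**Proof of Theorem 2.1.** Suppose that $G$ is $F$-free. Let $G_1$ be a component with $\rho(G_1)=\rho(G)$, and let $n'$ be its order. If $n'<f$, then $G_1=K_{f-1}$ and we are done. So let $n'\ge f$. If $\sigma^*(G_1)\le c$, Lemma 2 gives $n'=n$ and $G=S^c_{n,a}$.

Now suppose that $\sigma^*(G_1)>c$. The polynomial $\varphi$ of Lemma 1, taken for the order $n'$, is increasing on $[a/2,\infty)$. Hence
$$\varphi(\rho(G_1))\ge a(n_F-n')_+ .$$
By Lemma 6, $G_1$ has a vertex $v$ of degree at most $a$, and $\Phi(G_1,v)\le0$ by (2). Equality would mean that $v$ has $a$ dominating neighbours, and then (1) would give $\sigma^*(G_1)\le c$. So $\Phi(G_1,v)<0$. By Lemma 1, some vertex $u$ satisfies
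$$\Phi(G_1,u)>a(n_F-n')_+ .$$
In particular $d(u)>a$.

Let $G_0$ arise from $G_1$ by deleting the edges of $G_1-N[u]$. These edges do not affect $\Phi(\cdot,u)$, and (3) gives $\sigma(G_0)+\sigma(N[u])\ge1$. If $\sigma^*(G_0)>c$, then Lemma 9 finds $F$ in $G_0$.

Otherwise $c=1$, $\sigma(G_0)\ge0$ and $G_0\neq G_1$. Restore two of the deleted edges, or the only one if there is just one. The resulting graph has $\sigma^*>c$, so Lemma 9 again finds $F$. This is a contradiction. $\square$

**Proof of Theorem 2.2.** Suppose that $G$ is $(a+1)P_3$-free. Here $f-2=3a+1$. If a $(j+1)P_3$-free graph, with $j\ge1$, has a vertex of degree at least $3j+2$, then deleting that vertex leaves a $jP_3$-free graph. Repeating this, we get $G\subseteq K_s\vee G_0$, where $s+j=a$ and $G_0$ is $(j+1)P_3$-free with maximum degree at most $3j+1$.

If $j=0$, then $G\subseteq T_{n,a}$, so $G=T_{n,a}$ by the Perron–Frobenius theorem. If $s=0$, then $\rho(G)=3a+1$ and some component is $(3a+1)$-regular. A connected graph of order $r$ and minimum degree $\delta$ has a path on $\min\{r,2\delta+1\}$ vertices, so this component is $K_{f-1}$.

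Let $s,j\ge1$, and put $\rho=\rho(K_s\vee G_0)\ge\rho(G)$. Scale the Perron vector to equal $1$ on $K_s$. Its entries on $G_0$ sum to $\rho-s+1$, and each is at most $s/(\rho-3j-1)\le1/3$. Summing the eigenvalue equations over $G_0$ gives
$$\rho(\rho-s+1)\le s(n-s)+\tfrac23e(G_0).$$
A maximal family of disjoint copies of $P_3$ shows that $e(G_0)\le3j(3j+1)+(n-s)/2$.

Put $\Pi=\rho(\rho-a+1)$. Since $\rho\ge3a+1$ and $\rho\ge\rho(S^0_{n,a})$, we have $\Pi>6a^2$ and $\Pi\ge a(n-a)$. The inequalities above yield
$$\Pi\le\left(s+\tfrac13\right)(n-a)+j\left(5j-2a+\tfrac43\right)<\left(s+\tfrac13\right)\frac\Pi a+3aj .$$
Hence $3aj>(j-\frac13)\Pi/a>4aj$, a contradiction. $\square$

**Proof of Theorem 2.3.** If $n>n_F$, then $\varphi(f-2)<0$, so $\rho(S^c_{n,a})>f-2$. If $n<n_F$, then the integer $\varphi(f-2)$ is at least $1$, and Lemma 1 gives $\rho(S^c_{n,a})\le f-2$. For $c=1$ we use here that $f-2\ge2a+1$. Finally, $m\le a$ gives $n_F\le3a+4m+3<7f/3$. The result now follows from Theorem 2.1. $\square$

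## 6 Concluding remarks

Lemma 9 starts from a linear bound on the degree sum of one neighbourhood, and this is matched to the adjacency matrix. For the signless Laplacian, the graph $S^c_{n,a}$ overtakes $K_{f-1}$ at a smaller order, and our proof does not reach that range.

**Problem 2.** For every linear forest $F$ and every $n$, determine the maximum signless Laplacian spectral radius of an $F$-free graph on $n$ vertices.

For $n<n_F$, the value $f-2$ is attained by disconnected graphs. Among connected graphs, the natural candidates have the form $K_s\vee(K_r\cup\overline K_{n-r-s})$. The largest admissible $r$ depends on the individual orders of the odd components of $F$. We have not settled the following.

**Problem 3.** For $f\le n<n_F$, determine the maximum spectral radius of a connected $F$-free graph on $n$ vertices.
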